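\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repexchange}{Theorem \ref{thm:exchange}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rel}{\cong_\partial}

\begin{document}

\title{Fibered corks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the monodromy of a fibered knot extends over a handlebody, a construction of Casson and Gordon produces a 4--manifold in which the knot bounds a fibered homotopy-ribbon disk. We show that the choice of handlebody accounts for all exotic smooth structures on closed, simply connected 4--manifolds: any finite collection of such manifolds in one homeomorphism class is obtained by gluing Casson-Gordon manifolds of a single fibered knot to a fixed piece. In particular, any two of them differ by regluing one handlebody bundle over the circle by a fiber-preserving involution. We also find a fibered knot in a homology sphere with infinitely many Casson-Gordon manifolds that are contractible, homeomorphic, and pairwise non-diffeomorphic.
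\end{abstract}
\maketitle

\section{Introduction}

A fibered knot $K$ in a closed 3--manifold $Y$ is described by a surface and a monodromy. Casson and Gordon \cite{CG} proved that, when $Y$ is a homology sphere, $K$ is homotopically ribbon exactly when its closed monodromy extends over some handlebody $H$. One direction is a construction. Adding a 2--handle to the mapping torus of the extension gives a 4--manifold $B_H$ with boundary $Y$, and the cocore of this handle is a fibered disk bounded by $K$. We call $B_H$ a \emph{Casson-Gordon manifold} of $K$.

In their study of these disks, Larson and Meier \cite[Section 3]{LM} raised two questions. Must $B_H$ be the standard ball when $Y=S^3$? Does the construction depend on $H$, or only on $K$? The disk is now known to depend on $H$: Meier and Zupan \cite{MZ} found infinitely many extensions for each generalized square knot, and Meier and A.~N.~Miller \cite{MM} gave hyperbolic examples. Less is known about the ambient manifold. It has been identified with $B^4$ for many knots in $S^3$ \cite{MZ,Miller}, and any other outcome would disprove the smooth Poincar\'e Conjecture.

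We do not settle the case $Y=S^3$. We work with all homology spheres, as Casson and Gordon did, and as is done in the halving theorem \cite[Theorem 1.3]{LM}. Here the smooth type of $B_H$ does depend on $H$. Our first result says that this dependence produces every exotic pair of closed, simply connected 4--manifolds.

\begin{theorem}\label{thm:main}
Let $X_0,\dots,X_n$ be closed, simply connected, smooth 4--manifolds that are all homeomorphic. Then there is a fibered knot $K$ in a homology sphere $Y$, with contractible Casson-Gordon manifolds $B_{H_0},\dots,B_{H_n}$, and there is a 4--manifold $N$ with boundary $-Y$, such that
$$X_i\cong N\cup_Y B_{H_i}\qquad\text{for every } i.$$
\end{theorem}

This strengthens the cork theorem of Curtis-Freedman-Hsiang-Stong \cite{CFHS} and Matveyev \cite{Mat}, and its extension to finite families by Melvin and Schwartz \cite{MS}, both of which we use. Those results confine the difference between the $X_i$ to a contractible piece. Theorem \ref{thm:main} expresses the difference in terms of a surface: it is a choice of invariant handlebody for one mapping class.

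Torus surgery removes a solid torus bundle over the circle and glues it back differently. Baykur and Sunukjian \cite{BS} showed that homeomorphic, closed, simply connected 4--manifolds are related by a sequence of torus surgeries. If the fiber is allowed to have higher genus, then one surgery is enough.

\begin{corollary}\label{cor:bundle}
Let $X$ and $X'$ be homeomorphic, closed, simply connected, smooth 4--manifolds. Then $X'$ is obtained from $X$ by cutting out a single handlebody bundle over $S^1$ and regluing it by an involution that preserves each fiber of its boundary. In particular, every homotopy 4--sphere arises from $S^4$ in this way.
\end{corollary}

Next we consider the Casson-Gordon manifolds on their own, with no marking of the boundary. The simplest of Gompf's infinite order corks \cite{Gompf} is built from the half-spun figure-eight knot, and we will see that it gives Casson-Gordon manifolds of one knot that are distinct relative to the boundary. These are all abstractly diffeomorphic. Combining them with our construction and with the invertible cobordism method of Akbulut and Ruberman \cite{AkR}, we obtain the following.

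\begin{theorem}\label{thm:infinite}
There is a fibered knot in a hyperbolic homology sphere that has infinitely many Casson-Gordon manifolds which are contractible, homeomorphic, and pairwise non-diffeomorphic.
\end{theorem}

Thus the analogue of \cite[Question 3.5]{LM} fails for homology spheres. A knot can bound a fibered homotopy-ribbon disk in a contractible manifold while the Casson-Gordon construction returns an exotic copy of that manifold.

The main step is a statement about Kirby diagrams. An \emph{exchange link} (Definition \ref{def:exchange}) describes two 4--manifolds with the same boundary that differ by trading some dots and zeros. The standard example is the diagram of Akbulut's cork \cite{Akb}.

\begin{theorem}\label{thm:exchange}
The two 4--manifolds described by an exchange link are, relative to their common boundary, Casson-Gordon manifolds of the same fibered knot.
\end{theorem}

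To prove this we start from an unlink and change one crossing at a time. Each crossing is first moved onto a fiber by plumbing square knots, and is then changed by a twist that extends over both handlebodies. Placing curves on a fiber by plumbing is an old technique (compare \cite{Harer}). Agol and Ren \cite[Section 3]{AgR} observed that plumbing a square knot gives a ribbon concordance, and our twists are related to the eyeglass twists of \cite{FS}. What we add is a way to keep control of several fillings at once.

\subsection{Organization}\

Section \ref{sec:prelim} fixes notation and states the form of the cork theorem that we need. In Section \ref{sec:pages}, we describe Casson-Gordon manifolds by framed links and build the model from which the induction starts. Section \ref{sec:mono} develops two ways to change a monodromy and uses them to change crossings. We prove Theorems \ref{thm:exchange} and \ref{thm:main} in Section \ref{sec:results}, and Theorem \ref{thm:infinite} in Section \ref{sec:infinite}.

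\section{Preliminaries and Notation}\label{sec:prelim}

Manifolds are compact, smooth, and oriented, and links are framed. A \emph{filling} of a closed 3--manifold $Y$ is a 4--manifold whose boundary is identified with $Y$. For fillings, $V\rel V'$ means that some diffeomorphism $V\to V'$ is the identity on $Y$. We write $M(L)$ for surgery on a link $L\subset M$. The \emph{dual link} $L^*\subset M(L)$ consists of the cores of the surgery solid tori, framed by the meridians of $L$. For a sublink $U\subset L$, surgery on $(L\setminus U)^*$ turns $M(L)$ into $M(U)$.

Let $K\subset Y$ be a fibered knot. We call its fiber $F$ a \emph{page}, and we take its monodromy $\varphi$ to be the identity near $\partial F$. If $F$ has genus $g$, a \emph{cut system} is a union of $g$ disjoint curves in $F$ with connected complement. It determines a handlebody $H$ with $\partial H=F\cup D$, where $D$ is a disk. Curves on a page will always be framed by the page.

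\begin{definition}
A cut system is \emph{invariant} if $\varphi\cup\id_D$ extends to a diffeomorphism $\phi$ of its handlebody $H$. The corresponding \emph{Casson-Gordon manifold} of $K$ is the filling
$$B_H=(H\times_\phi S^1)\cup_{D\times S^1}(D\times D^2)$$
of $Y$. The disk $D\times\{0\}$ is a fibered disk bounded by $K$.
\end{definition}

\begin{example}\label{ex:spun}
Let $J\subset S^3$ be a fibered knot with page $T$ and monodromy $\psi$. The monodromy of $J\#(-J)$ extends over $H=T\times I$ as $\psi\times\id$, with $D\subset\partial T\times I$. Then $B_H\cong B^4$, and the fibered disk is the half-spin of $J$ \cite[Section 6]{LM}.
\end{example}

We will use two criteria for extending a diffeomorphism.

\begin{lemma}\label{lem:extend}
Let $\Lambda\subset F$ be a cut system with handlebody $H$, and let $\Lambda'\subset\Lambda$. A diffeomorphism $\theta$ of $F$ that fixes $\partial F$ extends over $H$ in each of the following cases.
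\begin{enumerate}
\item $\theta$ is supported in a subsurface $G$ with connected boundary, $\Lambda'$ is a cut system for $G$, and $\theta|_G$ extends over the handlebody of $\Lambda'$.
\item $\theta$ is the identity near $\Lambda'$, and it becomes isotopic to the identity, rel boundary, once $F$ is compressed along $\Lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint disks in $H$ bounded by $\Lambda'$. In case (1), a regular neighborhood of the union of $G$ and these disks is a copy of the handlebody of $\Lambda'$, and its frontier is the capping disk. Extend $\theta$ over this neighborhood, and by the identity elsewhere. Note that the curves of $\Lambda\setminus\Lambda'$ are allowed to cross $G$. In case (2), cut $H$ along the disks and use the isotopy to extend $\theta$ over a collar of the new boundary. The extension is the identity on both copies of each disk, so it descends to $H$.
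\end{proof}

We now turn to corks.

\begin{definition}\label{def:exchange}
An \emph{exchange link} is a link $L=P_0\cup P_1\cup C\cup R$ in $S^3$ such that
\begin{enumerate}
\item $U_0=P_0\cup C$ and $U_1=P_1\cup C$ are 0--framed unlinks, and
\item the numbers of components satisfy $|P_0|=|P_1|$ and $|C|=|R|$.
\end{enumerate}
For $j=0,1$, let $V_j(L)$ be the filling of $S^3(L)$ obtained by putting dots on $U_j$ and attaching 2--handles along $L\setminus U_j$.
\end{definition}

\begin{theorem}[\cite{CFHS,Mat,Kirby,MS}]\label{thm:cork}
Let $X_0,\dots,X_n$ be as in Theorem \ref{thm:main}. There are exchange links $L^1,\dots,L^n$ and disjoint embeddings $V_0(L^i)\subset X_0$ such that replacing $V_0(L^i)$ by $V_1(L^i)$ turns $X_0$ into $X_i$. For every $i$ and all $j,k\in\{0,1\}$, the manifold $V_j(L^i)$ is contractible and $V_j(L^i)\cup -V_k(L^i)\cong S^4$.
\end{theorem}

Since the sources are not phrased in terms of exchange links, we explain how to read off this statement. Each $X_i$ is a cork twist of $X_0$, and the corks can be taken to be disjoint by the Separation Theorem of \cite{MS}. Apply the Relative Involutory Cork Theorem of \cite{MS} inside each cork, omitting the final symmetrizing step of its proof. The twist is then realized by replacing a contractible submanifold $V_0$ with another contractible manifold $V_1$, and all four unions $V_j\cup-V_k$ are standard.

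That proof describes the pair as follows (see also \cite[Sections 3--4]{Kirby} and \cite{Ladu}). The middle level of an $h$--cobordism contains two families of framed spheres, equal in number, with the spheres in each family disjoint. One attaches 1--handles and 2--handles to a regular neighborhood of their union, and $V_j$ results from surgering the $j$th family. In the plumbing diagram \cite[Section 6.1]{GS}, the two families appear as 0--framed links $P_0$ and $P_1$. The link $P_0$ is an unlink that misses the 1--handles, and each intersection point appears as a finger of $P_1$ that runs over at most one 1--handle and clasps $P_0$. These fingers retract when $P_0$ is erased. Hence both $P_j\cup C$ are unlinks, where $C$ is the set of dotted circles. Surgering a sphere replaces its zero by a dot \cite[Section 5.4]{GS}. The remaining 2--handles form $R$, and $|C|=|R|$ because $\chi(V_0)=1$.

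\section{Casson-Gordon manifolds and framed links}\label{sec:pages}

Suppose that $\Lambda\subset Y$ is a link with $Y(\Lambda)\cong\#_kS^1\times S^2$. Attach 2--handles along $\Lambda$ to the inner side of a collar of $Y$, and cap off with $\natural_kS^1\times B^3$. By Laudenbach-Po\'enaru \cite{LP}, every diffeomorphism of $\#_kS^1\times S^2$ extends over $\natural_kS^1\times B^3$, so the result is a well-defined filling $Z(\Lambda)$ of $Y$. A split union of links corresponds to a boundary connected sum of fillings. The next lemma is standard; for $Y=S^3$, the link in it is the Casson-Gordon derivative of \cite{MZ}.

\begin{lemma}\label{lem:derivative}
If $\Lambda\subset F$ is an invariant cut system with handlebody $H$, then $Y(\Lambda)\cong\#_gS^1\times S^2$ and $Z(\Lambda)\rel B_H$.
\end{lemma}

\begin{proof}
Write $H=h_0\cup h_1\cup\dots\cup h_g$, where $h_0$ is a collar of $D$ on which $\phi$ is the identity and the other $h_i$ are 1--handles with belt circles $\Lambda$. Then $(h_0\times S^1)\cup(D\times D^2)$ is a 4--ball. The sets $h_i\times[0,\frac12]$ are attached to it as 1--handles, and then the sets $h_i\times[\frac12,1]$ are attached as 2--handles. The framed belt circles of the 2--handles form the copy of $\Lambda$ on one page. Now turn this decomposition upside down.
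\end{proof}

Our induction will keep track of the following structure.

\begin{definition}\label{def:page}
Let $L$ be a link in a closed 3--manifold $M$. A \emph{page for $L$} is a page $F$ of a fibered knot in $M(L)$ such that $L^*$ lies in the interior of $F$, the framing of $L^*$ agrees with the page framing, and $F\setminus L^*$ is connected.

Let $U\subset L$ be a sublink and let $V$ be a filling of $M(U)$. We say that $F$ \emph{carries} $V$ if there is an invariant cut system of the form $(L\setminus U)^*\cup\epsilon$ with $Z(\epsilon)\rel V$. Here $\epsilon$ is viewed as a link in $M(U)$, and it is allowed to meet $U^*$.
\end{definition}

If $H$ is the handlebody of such a cut system, then Lemma \ref{lem:derivative} gives
\begin{equation}\label{eq:carry}
B_H\rel V\cup(\text{2--handles attached along } L\setminus U).
\end{equation}
The definition is compatible with sums. A boundary connected sum of pages is a page for the split union of the links, and it carries the boundary connected sums of the fillings carried by the summands.

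\begin{lemma}\label{lem:model}
The 0--framed unlink $O\cup O'\subset S^3$ has a page that carries both the filling $S^1\times B^3$ of $S^3(O)$ and the filling $S^1\times B^3$ of $S^3(O')$. The two handlebodies involved form a Heegaard splitting of $S^3$.
\end{lemma}

\begin{proof}
Let $G$ be a pair of pants with boundary circles $x$, $y$, and $z$. Attach one band joining $x$ to $z$ and another joining $y$ to $z$, obtaining a genus two surface $F$ with connected boundary. Close up the cores of these bands by disjoint arcs in $G$ to get curves $u$ and $v$, and push $x$, $y$, and $z$ slightly into $G$. The only intersections among $x$, $y$, $u$, and $v$ are one point of $x\cap u$ and one point of $y\cap v$. Thus $F\setminus(u\cup v)$ is connected, and the cut systems $v\cup x$ and $u\cup y$ form a Heegaard diagram of $S^3$.

Take the monodromy to be the product of Dehn twists $\varphi=\tau_z\tau_x^{-1}\tau_y^{-1}$. Compressing along $x$ makes $\tau_x$ trivial and makes $z$ parallel to $y$. So $v\cup x$ is invariant by Lemma \ref{lem:extend}(2), and by symmetry $u\cup y$ is invariant too.

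Let $Y$ be the 3--manifold defined by $(F,\varphi)$. The cocores of the two bands are fixed by $\varphi$, so they sweep out disjoint spheres $\Sigma_u$ and $\Sigma_v$ in $Y$. The sphere $\Sigma_u$ meets $u$ once and misses $v$, and $\Sigma_v$ does the opposite. It follows that surgery on $u\cup v$ gives the same manifold as surgery on the two spheres, which is the open book $(G,\varphi)$. This is a circle bundle over $S^2$ with Euler number $\pm(1-1-1)$, so it is $S^3$. The punctured spheres are disjoint disks bounded by the framing curves of the link dual to $u\cup v$. That link is therefore a 0--framed unlink $O\cup O'$, and $F$ is a page for it with $O^*=u$ and $(O')^*=v$.

Now view $x$ as a knot in $Y(v)=S^3(O)\cong S^1\times S^2$. It misses the non-separating sphere $\Sigma_u$, so it lies in a ball. Surgery on it gives $\#_2S^1\times S^2$ by Lemma \ref{lem:derivative}, so it is a 0--framed unknot by Property R \cite{Gabai}. Hence $Z(x)\cong S^1\times B^3$. The same argument applies to $y\subset Y(u)=S^3(O')$.
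\end{proof}

\section{Changing monodromies by plumbing and braiding}\label{sec:mono}

Throughout this section, $F$ is a page for a link $L\subset M$. If we remove annular neighborhoods of $L^*$ from $F$ and cap off with meridian disks of $\nu L$, we obtain a connected surface $S\subset M$. Every component of $L$ meets $S$ in two points, which have opposite signs.

\subsection{Plumbing the square knot}\

Our first operation enlarges $F$ without changing $L$.

\begin{lemma}\label{lem:square}
Let $Q\subset S^3$ be the page of the square knot, and choose a sign. Then $Q$ contains an invariant cut system $e=e_1\cup e_2$ with $Z(e)\cong B^4$, a properly embedded arc $a$ that misses $e$, and a curve $c$ that meets $a$ once and whose neighborhood is a Hopf band of the chosen sign.
\end{lemma}

\begin{proof}
The page $T$ of the trefoil is a plumbing of two Hopf bands, whose cocores $a_1$ and $a_2$ cut $T$ into a disk. View $Q$ inside $\partial(T\times I)$ as in Example \ref{ex:spun}, and set $e_i=\partial(a_i\times I)$. Then $e$ is an invariant cut system and $Z(e)\cong B^4$. Let $c$ be the core of the first Hopf band, taken in $T\times\{0\}$ or $T\times\{1\}$ according to the sign. It meets $e_1$ once and misses $e_2$, so $Q\setminus(e\cup c)$ is connected. We obtain $a$ by pushing a parallel copy of $e_1$ out to $\partial Q$ along a path in $Q\setminus(e\cup c)$.
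\end{proof}

Let $\gamma\subset F$ be any properly embedded arc. We \emph{plumb along $\gamma$} by identifying a square neighborhood $\Pi$ of $\gamma$ in $F$ with a square neighborhood of $a$ in $Q$, so that $c\cap\Pi=\gamma$. The copy of $Q$ is placed in a thin ball $\Omega$ on the positive side of $F$, with $\Omega\cap F=Q\cap\partial\Omega=\Pi$.

\begin{lemma}\label{lem:plumb}
The surface $F'=F\cup Q$ is a page for $L$, and it carries every filling that $F$ carries. The new cut systems are obtained from the old ones by adding $e$.
\end{lemma}

\begin{proof}
By Stallings' theorem (\cite{Stallings}; see \cite{Etnyre} for general 3--manifolds), $F'$ is a fiber surface in $M(L)$ whose monodromy is the composite of those of $F$ and $Q$. Compressing $F'$ along $e$ turns $Q$ into a disk and gives back a copy of $F$. So $\partial F'$ is connected, and $\Lambda\cup e$ is a cut system for $F'$ whenever $\Lambda$ is one for $F$. Since $F'\setminus L^*$ is still connected, $F'$ is a page for $L$.

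Suppose that $\Lambda=(L\setminus U)^*\cup\epsilon$ is invariant. Applying Lemma \ref{lem:extend}(1) to the subsurfaces $F$ and $Q$ in turn, we see that $\Lambda\cup e$ is invariant. The link $e$ lies in the interior of $\Omega$, so it is split from $\Lambda$. Therefore $Z(\epsilon\cup e)\rel Z(\epsilon)\,\natural\,B^4\rel Z(\epsilon)$.
\end{proof}

\subsection{Braiding}\

Our second operation changes $L$ without changing the abstract surface $F$. Choose a collar $S\times[0,1]\subset M$ of $S=S\times\{0\}$ in which $\nu L$ is vertical. A \emph{framed pure braid} $\beta$ is a motion of the disks $S\cap\nu L$ in $S$ that returns each disk to its starting position pointwise. Let $L_\beta$ be the framed link obtained from $L$ by inserting the trace of $\beta$ in the collar.

\begin{lemma}\label{lem:braid}
The surface $S$ determines a page $F_\beta$ for $L_\beta$. If $\beta$ does not move the disks belonging to a sublink $U$, then $F_\beta$ carries every filling of $M(U)$ that $F$ carries, by means of the same cut system.
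\end{lemma}

\begin{proof}
Extend $\beta$ to an ambient isotopy $\theta_t$ of $S$, rel boundary, with $\theta_1=\id$. Then $\theta=\theta_0$ is the identity on the disks, so it also defines a diffeomorphism of $F$. The map $(p,t)\mapsto(\theta_t(p),t)$, extended by the identity outside the collar, is a diffeomorphism of $M$ cut along $S$. It takes $\nu L$ to $\nu L_\beta$ and preserves framings. On one copy of $S$ it is $\theta$, and on the other it is the identity. Hence $M(L_\beta)$ is obtained by cutting $M(L)$ along $F$ and regluing by $\theta^{\pm1}$. The image $F_\beta$ of $F$ is then a page for $L_\beta$, and its monodromy is a composite of $\varphi$ and $\theta^{\pm1}$.

If $\beta$ does not move the disks of $U$, we can choose every $\theta_t$ to be the identity on them. Then $\theta$ becomes isotopic to the identity when $F$ is compressed along $(L\setminus U)^*$. By Lemma \ref{lem:extend}(2), any invariant cut system $(L\setminus U)^*\cup\epsilon$ remains invariant. The link $\epsilon\subset M(U)$ has not changed, so neither has $Z(\epsilon)$.
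\end{proof}

The new monodromy depends only on the homotopy class of $\beta$. We may therefore use different representatives of $\beta$ for different sublinks $U$.

\subsection{Crossing changes}\

A \emph{crossing disk} is a disk $\Delta\subset M$ that meets $L$ transversely in two interior points, with opposite signs if they lie on the same component. Every crossing change is a full twist of the two strands that pass through some crossing disk.

\begin{lemma}\label{lem:bridge}
Let $\Delta$ be a crossing disk. After finitely many plumbings, $\Delta$ is isotopic through crossing disks to a disk in $S$.
\end{lemma}

\begin{proof}
Orient $\Delta$ and shrink it to two meridian disks of $\nu L$ joined by a thin band. Each component of $L$ meets $S$ with both signs, so we can slide the meridian disks along $L$ until they agree, as oriented disks, with two components of $S\cap\nu L$. The core $\eta$ of the band is now a framed arc in the exterior of $L$, which is also the exterior of $L^*$, and we may assume that the band lies in $F$ near its ends. We must move $\eta$ into the page, rel its ends and missing $L^*$, so that its framing becomes the page framing.

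Since $F\setminus L^*$ is connected, each transverse intersection of $\eta$ with $F$ can be slid off across $\partial F$. The complement of $F$ is a product, so we can then press $\eta$ down onto the positive side of $F$. After this, $\eta$ lies in $F$ except for finitely many short overpasses, each crossing over a strand of $\eta$ or of $L^*$. Let $\Gamma\subset F$ be the union of $L^*$ and the projection of $\eta$. We call the components of $F\setminus\Gamma$ \emph{regions}, and we call a region \emph{outer} if it meets $\partial F$.

We will repeatedly use the following move. Let $\sigma$ be either an overpass or a short subarc of $\eta$ away from the crossings. Suppose there are disjoint arcs $t_1,t_2\subset F$ that join the endpoints of $\sigma$ to $\partial F$ and otherwise miss $\Gamma$. Plumb along the arc $\gamma$ formed by $t_1$, $t_2$, and the projection of $\sigma$. We choose $\Omega$ to contain $\sigma$, with interior disjoint from $L^*$ and from the rest of $\eta$. Because $c$ is unknotted, $\overline{c\setminus\gamma}$ is an unknotted arc in $\Omega$. So $\sigma$ is isotopic in $\Omega$, rel endpoints and missing the strand below it, to the arc
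$$\sigma'=t_1\cup\overline{c\setminus\gamma}\cup t_2,$$
which lies in the new page. We say that replacing $\sigma$ by $\sigma'$ \emph{bridges} $\sigma$. The arc $\sigma'$ has no crossings, and the region on each side of it is outer because it contains a corner of $\Pi$. Every other region was already a region before the move.

We first make all regions outer. If some region is not outer then, since $F\setminus L^*$ is connected, some such region is adjacent to an outer one across a short subarc $\sigma$ of $\eta$. Bridge $\sigma$, taking $t_1$ and $t_2$ to be parallel arcs in the outer region. The region behind $\sigma$ is joined to the strip between $t_1$ and $t_2$, so the number of regions that are not outer decreases.

Once every region is outer, any overpass can be bridged. Indeed, $t_1$ exists, every component of $F\setminus(\Gamma\cup t_1)$ still meets $\partial F$, and so $t_2$ exists. Bridging removes the overpass and leaves all regions outer. After finitely many steps, $\eta$ lies in the page.

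Finally, the two framings of $\eta$ agree at its ends, so they differ by an integer. Bridging a short subarc with $t_1$ and $t_2$ parallel replaces $\eta$ by its band sum with $c$. This changes the page framing by $\pm1$, and Lemma \ref{lem:square} lets us choose the sign. We can therefore make the framings agree.
\end{proof}

We now combine the two operations. When a crossing change involves at most one strand of a sublink $U$, we perform it by moving a strand of $L\setminus U$, so that $M(U)$ is unchanged.

\begin{proposition}\label{prop:crossing}
Let $L'$ be obtained from $L$ by changing one crossing, or by changing the framing of one component. Then $L'$ has a page $F'$ with the following property. If a sublink $U$ does not contain both strands of the crossing (respectively, does not contain the reframed component), then $F'$ carries every filling of $M(U)$ that $F$ carries. The cut systems change only by the addition of copies of $e$, as in Lemma \ref{lem:plumb}.
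\end{proposition}

\begin{proof}
A change of framing is given by a braid that rotates one disk of $S\cap\nu L$, so Lemma \ref{lem:braid} applies.

For a crossing change, Lemmas \ref{lem:plumb} and \ref{lem:bridge} let us assume that the crossing disk $\Delta$ lies in $S$. It contains two disks $d$ and $d'$ of $S\cap\nu L$. The crossing change is given by the braid that moves $d$ once around $d'$ inside $\Delta$, in the appropriate direction and without rotating it. This braid is homotopic to the one that fixes $d$ and moves $d'$ around it. For each $U$ in the statement, one of these two representatives fixes the disks of $U$, and Lemma \ref{lem:braid} applies. If the strands belong to different components, neither framing is affected. If they belong to the same component, that component is not in $U$, and we can reset its framing as we like.
\end{proof}

\section{Main results}\label{sec:results}

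We can now prove our first results, in more detailed forms than those of the introduction.

\begin{repexchange}
Let $L$ be an exchange link. There is a fibered knot in $S^3(L)$ whose monodromy extends over handlebodies $H_0$ and $H_1$ such that
\begin{enumerate}
\item $B_{H_j}\rel V_j(L)$ for $j=0,1$; and
\item $H_0\cup-H_1\cong\#_kS^1\times S^2$ for some $k\geq0$.
\end{enumerate}
\end{repexchange}

\begin{proof}
Since $P_1\cup C$ is an unlink, we can move $P_1$ in the complement of $C$ into a small ball that misses the rest of $L$. A generic such motion crosses $P_0\cup R$ finitely many times. As $P_0\cup C$ is also an unlink, this turns $P_0\cup P_1\cup C$ into a 0--framed unlink. Further crossing changes, each involving a strand of $R$, and changes of framing on $R$, turn all of $L$ into a 0--framed unlink $L^0$. None of these crossings has both strands in $U_0$ or both strands in $U_1$.

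Pair the components of $P_0$ with those of $P_1$, and the components of $C$ with those of $R$. This presents $L^0$ as a split union of copies of the link in Lemma \ref{lem:model}, and each $U_j$ contains exactly one component from each pair. Summing the pages from that lemma, we obtain a page for $L^0$ that carries a 4--dimensional 1--handlebody filling of $S^3(U_j)$ for both values of $j$.

Now reverse the sequence of moves. By Proposition \ref{prop:crossing}, $L$ has a page with the same property. Let $H_0$ and $H_1$ be the corresponding handlebodies. By \cite{LP}, the only 1--handlebody filling of $S^3(U_j)$ is the one obtained by putting dots on $U_j$. Part (1) now follows from \eqref{eq:carry}.

For part (2), consider the Heegaard diagram formed by the two cut systems. For $L^0$, each pair from $P_0\cup P_1$ contributes an $S^3$ summand. Each pair from $C\cup R$ contributes $\#_2S^1\times S^2$, since the two cut systems agree there. Each plumbing adds the same two curves to both systems, and compressing along these curves returns the previous diagram. So each plumbing adds two more $S^1\times S^2$ summands.
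\end{proof}

\begin{repmain}
Let $X_0,\dots,X_n$ be closed, simply connected, smooth 4--manifolds that are all homeomorphic. There is a fibered knot $K$ in a homology sphere $Y$, whose monodromy $\varphi\colon F\to F$ extends over handlebodies $H_0,\dots,H_n$, and a 4--manifold $N$ with boundary $-Y$, such that
\begin{enumerate}
\item each $B_{H_i}$ is contractible, and $N\cup_YB_{H_i}\cong X_i$;
\item $B_{H_i}\cup-B_{H_j}\cong S^4$ for all $i$ and $j$, and the two fibered disks bounded by $K$ form a fibered homotopy-ribbon 2--knot in this 4--sphere; and
\item $H_i=\rho^i(H_0)$, where $\rho$ is a diffeomorphism of $F$ that commutes with $\varphi$ and satisfies $\rho^{n+1}=\id$.
\end{enumerate}
\end{repmain}

\begin{proof}
Take the exchange links $L^1,\dots,L^n$ and the disjoint embeddings given by Theorem \ref{thm:cork}. Theorem \ref{thm:exchange} provides a fibered knot $K^i\subset S^3(L^i)$ with handlebodies $H^i_0$ and $H^i_1$. Let $K=K^1\#\cdots\#K^n$. Let $H_0$ be the boundary connected sum of the $H^i_0$, and for $i\geq1$ let $H_i$ be obtained from $H_0$ by replacing the summand $H^i_0$ with $H^i_1$. We abbreviate $B_{H_i}$ to $B_i$.

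Joining the submanifolds $V_0(L^i)$ by thickened arcs embeds $B_0$ in $X_0$. Let $N$ be the closure of its complement. Replacing $B_0$ by $B_i$ changes only the summand $V_0(L^i)$, which becomes $V_1(L^i)$. This proves (1).

The union $B_i\cup-B_j$ is a connected sum of manifolds that are standard spheres by Theorem \ref{thm:cork}. The two disks form a fibered 2--knot whose closed fiber is $H_i\cup-H_j$, and this is a connected sum of copies of $S^1\times S^2$ by Theorem \ref{thm:exchange}. By a theorem of Cochran \cite{Cochran}, a fibered 2--knot in $S^4$ with such a fiber is homotopy-ribbon. This proves (2).

To arrange (3), we use the pinwheel construction of \cite{Mat,MS}. Sum $n+1$ copies of $(F,\varphi)$ onto a central disk at equally spaced boundary points, and let $\rho$ be the rotation that takes copy $j+1$ to copy $j$. Here and below, indices are taken modulo $n+1$. Let $H_i'$ be the handlebody that equals $H_{i+j}$ on copy $j$, so that $H_i'=\rho^i(H_0')$. Let $N'$ be the boundary connected sum of $N$ with $n$ copies of $-B_0$. Then, by (1) and (2),
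$$N'\cup B_{H_i'}\cong(N\cup B_i)\,\#\,(-B_0\cup B_{i+1})\,\#\cdots\#\,(-B_0\cup B_{i+n})\cong X_i.$$
Contractibility and property (2) pass to sums. So the new knot, together with the $H_i'$ and $N'$, satisfies all three conditions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bundle}]
Apply Theorem \ref{thm:main} with $n=1$. In $N\cup B_{H_i}$, the piece $D\times D^2$ is a 2--handle attached to $N$ along $K$ with the page framing, so it does not depend on $i$. What remains is the handlebody bundle with fiber $H_i$. The involution $\rho$ extends over $D$ as a rotation, and so it acts fiberwise on the closed surface bundle. Since $\rho(H_0)=H_1$, this action extends to a diffeomorphism from the first handlebody bundle to the second.
\end{proof}

\begin{question}
Can the handlebodies in Theorem \ref{thm:main} be chosen so that $H_0\cup-H_1\cong S^3$? The two disks would then be hemispheres of the unknotted 2--sphere, and the monodromy would come from an isotopy of a Heegaard surface in $S^3$.
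\end{question}

\section{Infinitely many Casson-Gordon manifolds}\label{sec:infinite}

The pages built in Section \ref{sec:mono} do not depend on which fillings we wish to carry. This lets us attach handles to all the Casson-Gordon manifolds of a knot simultaneously.

\begin{proposition}\label{prop:cobordism}
Let $K\subset M$ be a fibered knot, and let $E$ be a cobordism from $M$ to $Y$ built from $m$ 1--handles and $m$ 2--handles. Then there is a fibered knot $K'\subset Y$ such that $B\cup_ME$ is a Casson-Gordon manifold of $K'$ for every Casson-Gordon manifold $B$ of $K$.
\end{proposition}

\begin{proof}
Represent the 1--handles by a dotted unlink $C$ in a ball in $M$, and the 2--handles by a link $R\subset M\setminus C$. Let $R^0$ be a 0--framed unlink with $m$ components that is split from $C$. Sum the page of $K$ with $m$ copies of the page from Lemma \ref{lem:model}. This gives a page for $C\cup R^0$ that carries the filling $B\,\natural\,(\natural_mS^1\times B^3)$ of $M(C)$, for every $B$.

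The associated surface $S$ contains the page of $K$, so $\pi_1(S)\to\pi_1(M)$ is onto. By braiding one disk of each component of $R^0$ around a suitable loop, we can make $R^0$ homotopic to $R$ in $M$. We then reach $R$ by isotopies in $M\setminus C$, crossing changes that each involve a strand outside $C$, and changes of framing. By Lemma \ref{lem:braid} and Proposition \ref{prop:crossing}, the link $C\cup R$ has a single page that carries all of the above fillings of $M(C)$. Let $K'$ be its boundary and apply \eqref{eq:carry}.
\end{proof}

We apply this to one of the contractible halves of the spun figure-eight knot. Let $A$ be the exterior of the figure-eight knot, with fiber $T$. Let $W$ be obtained from $A\times I$ by attaching a 2--handle with framing $-1$ along a meridian in $A\times\{1\}$. Let $f$ be the diffeomorphism of $\partial W$ that is supported in $\partial A\times I$ and twists once in the direction of the longitude.

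\begin{theorem}[Gompf, \cite{Gompf}]\label{thm:gompf}
The manifold $W$ is contractible, and $f^k$ does not extend to a diffeomorphism of $W$ for any $k\neq0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
The manifold $A\times I$ is a bundle over $S^1$ whose fiber is the handlebody $T\times I$. We may take the attaching region of the 2--handle to be $D\times S^1$, where $D\subset T\times\{1\}$ is a disk fixed by the monodromy. The framing is accounted for by composing the monodromy with a twist along a parallel copy of $D$. Thus $W$ is a Casson-Gordon manifold of the belt circle $K\subset M=\partial W$, say $W\rel Z(\Lambda)$.

The map $f$ preserves every page of $K$. It acts on a page as a Dehn twist about $\partial T\times\{\frac12\}$, which commutes with the monodromy. Hence each $f^k(\Lambda)$ is an invariant cut system, and $W_k=Z(f^k(\Lambda))$ is a Casson-Gordon manifold of $K$. This filling is $W$ with its boundary identification changed by $f^k$. By Theorem \ref{thm:gompf}, $W_k\rel W_l$ only when $k=l$.

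By a theorem of Myers \cite{Myers} and Thurston's hyperbolization theorem, every knot in a closed 3--manifold is homotopic to one with hyperbolic complement. Choose such a knot $R\subset M\#(S^1\times S^2)$ homotopic to $S^1\times\{pt\}$. Build $E$ from $M\times I$ by attaching a 1--handle and then a 2--handle along $R$. By Thurston's Dehn surgery theorem \cite{Thurston}, we can choose the framing so that the new boundary $Y$ is hyperbolic.

In the 5--dimensional handle decomposition of $E\times I$, the attaching circle of the 2--handle is homotopic, and hence isotopic, to a circle that runs once over the 1--handle. The two handles cancel, so $E\cup_Y-E\cong M\times I$ relative to the boundary.

Now let $B_k=W_k\cup_ME$. By Proposition \ref{prop:cobordism}, the $B_k$ are Casson-Gordon manifolds of a single fibered knot $K'\subset Y$. They are contractible because $E$ deformation retracts to $M$. So $Y$ is a homology sphere, and the $B_k$ are all homeomorphic by Freedman's classification \cite{Freedman}. If $B_k\rel B_l$, then gluing $-E$ to both gives $W_k\rel W_l$, and so $k=l$.

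Finally, a closed hyperbolic 3--manifold has only finitely many isotopy classes of diffeomorphisms, by Mostow rigidity and \cite{GMT}. So a given 4--manifold underlies only finitely many distinct fillings of $Y$. Since the $B_k$ are pairwise distinct as fillings, they realize infinitely many diffeomorphism types.
\end{proof}

\begin{question}
What is the least genus of a knot as in Theorem \ref{thm:infinite}? Is there a bound on the genus of the handlebody in Corollary \ref{cor:bundle} that is independent of $X$ and $X'$?
\end{question}

\end{document}
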